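# Non-Repeatability and Stretched-Exponential Periods in the Driven Uniaxial Random Field XY Magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** An XY ferromagnet in a uniaxial random field can respond to a slowly rotating field with a multiple of the drive period. Simulations found multiples up to 7 and suggested that the period diverges with system size at a critical drive amplitude. Here we prove that it diverges, and that it does so for every amplitude $0<H\le J/4$ and every strength of Gaussian disorder. With probability tending to one, the period of an $L\times L$ sample is divisible by every integer up to a power of $L$, and so is at least a stretched exponential in $L$. In the thermodynamic limit, a positive fraction of the spins fails to return after any given number of cycles. These results hold for any update order and survive small bounded noise. They arise from rare regions that act as clocked logic circuits and count the drive cycles. We also show that every integer occurs as an exact period, and that the period is one for $H>4J$.

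## I. Introduction

Random fields usually destroy the order of spins with a continuous symmetry in low dimensions [1]. Fields confined to a single axis are an exception: they order an XY magnet along the perpendicular direction [2–4].

Basak, Dahmen, and Carlson [5] simulated this magnet at zero temperature under a slowly rotating field. At disorder strength $R_x=0.5J$ they found a transition at amplitude $H_c\approx0.044J$. Near it they observed limit cycles lasting up to 7 drive periods, which they interpreted as a classical discrete time crystal [6]. Extrapolating from $L\le160$, they predicted that the period diverges in the thermodynamic limit, and identified this regime of *non-repeatability* with the transition.

Multiperiodic cycles also occur in simulations of spin glasses [7] and jammed solids [8], and in models of interacting hysterons [9,10]. Deutsch and Narayan [7] noted that independent subsystems with different periods would lengthen the global period. We know of no proof of divergence for the model of Ref. [5], in which the bonds are identical and ferromagnetic, the spins are continuous, and no region decouples exactly.

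In this paper we prove the predicted divergence, bound its rate, and show that it is not confined to the transition. We combine the observation of Ref. [7] with a rare-region argument of Griffiths type [11]. The main step is to show that suitable values of the random field alone turn a patch of the magnet into a logic circuit. Related ideas are magnetic logic clocked by a rotating field [12], and the simulation of directed networks by symmetric ones under periodic update schedules [13].

## II. Model

We set $J=1$ and take $N=L\times L$ unit spins on a square lattice, with free or periodic boundaries:

$$\mathcal H=-\sum_{\langle i,j\rangle}\vec S_i\cdot\vec S_j-\sum_i h_iS_i^x-H\sum_i\vec S_i\cdot\vec e(\phi). \tag{1}$$

Here $\vec e(\phi)=(\cos\phi,\sin\phi)$, and the $h_i$ are independent centered Gaussians of width $R_x>0$. The local field is $\vec F_i=\sum_{j\sim i}\vec S_j+h_i\hat x+H\vec e$.

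A unit vector is *$\eta$-aligned* with $\vec F$ if the ray it spans passes within $\eta$ of $\vec F$. A state is *relaxed* if every spin is $\eta$-aligned with its local field, and is an *equilibrium* if this holds with $\eta=0$.

An *$\eta$-history* starts at $\phi=\pi/2$, either from a local minimum of Eq. (1) or from a relaxed state with all $S_i^y\ge0$. It then repeats two steps, with $\phi\to\infty$:

1. Advance $\phi$ by at most $\eta$.
2. Apply a finite or convergent sequence of updates ending in a relaxed state. In an update, any set of spins moves. Each goes part or all of the way, along the shorter arc, toward a direction $\eta$-aligned with its local field.

This covers parallel, sequential and damped relaxation with small errors. In particular it covers the quasistatic limit of the algorithm of Ref. [5], whose initial relaxation from saturation preserves $S_i^y\ge0$. Histories exist, because aligning one misaligned spin at a time lowers the energy by amounts bounded away from zero.

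Let $S(t)$ be the first relaxed state with $\phi\ge\pi/2+2\pi t$, for $t=0,1,\dots$. The *period* $T$ is the least positive integer with $S(t+T)=S(t)$ for all large $t$, and $T=\infty$ if there is none. A history is *exact* if each $S(t)$ is an equilibrium at $\phi=\pi/2$ modulo $2\pi$ and $S(t+1)$ is a fixed function of $S(t)$.

## III. Results

### A. Behavior of the Limit Cycles

**Theorem 1.** *Let $0<H\le1/4$ and $R_x>0$. There are $\eta,\delta>0$ and $\gamma\ge1$, independent of $L$, such that the following holds for large $L$ with probability at least $1-Le^{-L/4}$. For every $\eta$-history, every integer $2\le n\le L^{1/\gamma}$, and all $t,t'$ with $n\nmid t-t'$,*

$$\#\{i:\ |\vec S_i(t)-\vec S_i(t')|\ge\delta\}\ \ge\ N/n^{\gamma}. \tag{2}$$

A finite period must therefore be divisible by every $n\le L^{1/\gamma}$. Since $\operatorname{lcm}(1,\dots,m)\ge2^m$ for $m\ge7$ [14],

$$T\ \ge\ 2^{\lfloor L^{1/\gamma}\rfloor}. \tag{3}$$

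The same inequality shows that every lag $s\ge1$ has a non-divisor $n\le7+\log_2s$. As $L\to\infty$, the fraction of spins that differ by at least $\delta$ between cycles $t$ and $t+s$ is thus at least

$$(7+\log_2 s)^{-\gamma}, \tag{4}$$

uniformly in $t$. No amount of training removes this mismatch.

**Theorem 2.** *For $0<H\le1/4$, every $n\ge2$, and large enough $L$, there is an open set of fields $\{h_i\}$ on which every exact $\eta$-history started with all $S_i^y\ge0$ has $T=n$.*

**Theorem 3.** *Almost surely, every exact history has $T\le9^N$. If $H>4$, every exact history has $T=1$, whatever the fields.*

For exact histories with $H\le1/4$, Eq. (3) and Theorem 3 show that $\log\log T$ is of order $\log L$.

### B. Avalanches as Logic Gates

A *network* is a finite directed subgraph of $\mathbb Z^2$ in which each vertex has degree at most three and at most two incoming edges. Each edge $j\to i$ has a sign $\varsigma_{ji}=\pm1$, and each vertex has a label $\ell_i=\pm1$. Even vertices have type A and odd vertices have type B. Put

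$$X_i=\sum_{j\to i}\varsigma_{ji}\ell_j .$$

One step of the network consists of two stages:

$$\text{first, at B vertices, }\ell_i=+1\iff X_i>0;\qquad\text{then, at A vertices, }\ell_i=+1\iff X_i\ge0. \tag{5}$$

**Proposition.** *For $0<H\le1/4$ there are $\eta,\delta>0$ and a finite list of open intervals with the following property. Given a network, dilate it by 5 and enclose it in a rectangle with a margin of three sites. One can assign an interval from the list to each site of the rectangle so that, if each $h_i$ lies in its interval, every $\eta$-history defines labels $\ell(t)$ obeying Eq. (5). Whenever $\ell_i(t)\ne\ell_i(t')$, the spin at site $5i$ differs by at least $\delta$ between $S(t)$ and $S(t')$. A start with all $S_i^y\ge0$ gives $\ell(0)\equiv+1$.*

Nothing is assumed about the fields outside the rectangle.

The proof is in Sec. V, and the mechanism is as follows. Each label is stored in a bistable pair of spins. The pair is tuned so that the drive just reaches its switching threshold, and a weak signal then decides whether an avalanche occurs. Types A and B are sensitive at different drive angles. They are linked by pairs of soft spins whose transmission changes as the drive turns. A link is open when its target is sensitive and closed when its source is, and it can transmit with either sign.

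### C. Period Increase

**Lemma 1.** *For $n\ge2$ let $k=\lceil\log_2n\rceil$. There is a network of bounded height and length $O(k)$ such that, for any initial labels, $\ell(t)=\ell(t')$ implies $n\mid t-t'$.*

*Proof.* Read $+1$ as the bit 1 and $-1$ as the bit 0. By Eq. (5), a vertex with one input copies or negates it. An A vertex with two inputs computes OR, and one with no input produces the constant 1. Negative edges then supply AND. A path of $2m$ edges between A vertices is a wire with delay $m$.

We first build a planar full adder by the usual gate identities (compare Ref. [15]). Only duplication of a wire and gates on adjacent wires are needed:

$$(x,y)\to(x,\ x\wedge y,\ y)\to(x\wedge\neg y,\ y\wedge\neg x)\to x\oplus y.$$

Since $x\wedge y=x\wedge\neg(x\oplus y)$, the half adder $(x,y)\to(x\wedge y,\,x\oplus y)$ is also planar. Apply it to the first two of three inputs, apply it again to the resulting sum and the third input, and take the OR of the two adjacent carries.

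This fixed circuit has degree at most three, so it can be drawn on the grid with disjoint paths as edges. Give its vertices integer levels that increase along edges, with all inputs on one level and both outputs on another. Dilate the drawing by a large even factor $m$, so that all gates sit at A vertices. Each edge now has length $O(m)$ and room for a meander adding any even length up to order $m^2$. We can therefore make every edge length the same even multiple of its level difference. With a fixed delay $m_0$, the circuit then satisfies

$$\mathrm{sum}(t+m_0)+2\,\mathrm{carry}(t+m_0)=x_1(t)+x_2(t)+x_3(t). \tag{6}$$

Write $2^k-n=\sum_{j<k}z_j2^j$ with $z_j\in\{0,1\}$, and place $k$ adders in a row. Connect the inputs of adder $j$ as follows:

- One receives the adder's own sum. We use the input next to the sum terminal, so this loop crosses nothing.
- One receives the carry of adder $j-1$, or the constant 1 if $j=0$.
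- One receives the constant 0 if $z_j=0$. If $z_j=1$, it taps a return wire that runs beneath the row and is fed by the last carry.

The result is a planar row of $k$ tiles of two fixed kinds, with two end pieces.

If $\ell(t)=\ell(t+s)$, the labels are $s$-periodic from time $t$ on. During one such period, let $N_j$ count the ones entering adder $j$ on the carry wire, and let $N_k$ count those on the return wire. Delays do not affect these counts, and $N_0=s$. Summing Eq. (6) over the period cancels the sum loop and gives

$$N_j+z_jN_k=2N_{j+1}.$$

Multiplying by $2^j$ and summing over $j$ yields $s+(2^k-n)N_k=2^kN_k$. Hence $s=nN_k$. ∎

Programmable Boolean clocks of logarithmic size are known; see, for example, Ref. [16]. We use this version because it is planar and works from every initial state.

### D. Approach to Non-Repeatability

*Proof of Theorem 1.* Let $q>0$ be the smallest Gaussian probability of an interval in the Proposition. The counter of Lemma 1 fits in a rectangle of bounded height and area $Ck$, with $C$ a constant. For large $L$ and $n\le L$, the sample contains at least $N/(4Ck)$ disjoint such rectangles. Each independently carries the required fields with probability at least $q^{Ck}$.

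Since $k\le2\log_2n$, we can choose $\gamma$ so that the expected number of counters is at least $2N/n^\gamma$ for all $2\le n\le L$. For $n\le L^{1/\gamma}$ this is at least $2L$. By the Chernoff bound, there are fewer than $N/n^\gamma$ counters with probability at most $e^{-L/4}$. We take a union bound over $n$.

If $n\nmid t-t'$, each counter contains a label that differs at times $t$ and $t'$. This gives Eq. (2). ∎

### E. Tunable Period and Upper Bounds

*Proof of Theorem 2.* Take the directed cycle $A_1\to B_1\to\dots\to A_n\to B_n\to A_1$ around a $2\times n$ block. Make the edges leaving $A_1$ and $A_2$ negative and all others positive. After reversing the sign convention at $A_2$, Eq. (5) shifts the A labels cyclically. The initial word has exactly one minus sign, so the labels have period exactly $n$.

Give every site outside the rectangle a large field, making it a wall in the sense of Sec. V C. By the last paragraph of Sec. V E, the labels then determine the equilibrium, so $T=n$. ∎

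*Proof of Theorem 3.* Consider equilibria at $\phi=\pi/2$, with spin angles $\theta_i$. Fix the set of sites where $\sin\theta_i=0$, and fix their spins. On the other sites, torque balance reads

$$h_i=\frac{\sum_{j\sim i}\sin(\theta_j-\theta_i)+H\cos\theta_i}{\sin\theta_i}.$$

By Sard's theorem, the solutions are isolated for almost every $h$. The torque-free states therefore form a countable set.

They also form a real variety defined by quadratic equations in $2N$ variables. Milnor's theorem [17] bounds the number of components of a variety of degree at most $r$ in $\mathbb R^m$ by $r(2r-1)^{m-1}$. There are thus at most $9^N$ equilibria, and $T\le9^N$.

If $H>4$, every equilibrium has $\theta\in(0,\pi)^N$. On this convex set $|\vec F_i|\ge H$, so the map $\theta_i\mapsto\arg\vec F_i$ is a contraction in the maximum norm, with constant $4/H$. The equilibrium is unique, and $T=1$. ∎

## IV. Discussion

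The range $0<H\le J/4$ contains the critical amplitude of Ref. [5] and extends well to both sides of it. The predicted divergence therefore holds, but it does not single out the transition.

This does not conflict with the simulations. Our regions are very rare. We have not evaluated $\gamma$ or $\eta$, and we expect the sizes required by Theorem 1 to lie far beyond numerical reach. The theorem does not explain why multiperiodic cycles are most common near $H_c$ in small samples.

Three other questions remain open. We have not treated $J/4<H\le4J$. We allow bounded noise, but not unbounded thermal fluctuations. Finally, we use the definition of the period by spin configurations, as in Ref. [5], and do not exclude cancellations in the total magnetization.

### A. Applications to Physical Systems

Equation (4) suggests comparing spatially resolved images taken at the same drive angle in different cycles. Where the static field can be patterned, as might be possible in Raman-coupled gases [3], Sec. V gives a prescription for any chosen period. Its tolerances are narrow, but they do not shrink as the period grows.

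### B. Conclusions

For $0<H\le J/4$, the driven uniaxial random field XY magnet contains a positive density of regions that count drive cycles modulo any given integer. Its period grows at least as a stretched exponential in $L$, and the infinite system never repeats.

## V. Methods

We now prove the Proposition. Given $H$, we fix three small parameters in the order $c_0,\kappa,\epsilon$, and then set $\eta=\epsilon^2$. Constants may depend on parameters already fixed, but never on the network or on $L$.

### A. Memory Dimer

Consider two coupled spins $\vec s=(\cos\alpha,\sin\alpha)$ and $\vec s\,'=(-\cos\alpha',\sin\alpha')$ in the fields

$$(d+a)\hat x+H\vec e=b(\cos\beta,\sin\beta),\qquad(d-a)\hat x+H\vec e=b'(-\cos\beta',\sin\beta'),$$

where $a-|d|>1+H$. Then $b,b'>1$, and equilibria have $|\alpha|,|\alpha'|<\pi/2$. With $\sigma=\alpha+\alpha'$, torque balance gives

$$b\sin(\alpha-\beta)=\sin\sigma=b'\sin(\alpha'-\beta'). \tag{7}$$

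The angles $\alpha-\beta$ and $\alpha'-\beta'$ are acute because $b,b'>1$. Equilibria therefore correspond to the zeros on $[-\pi,\pi]$ of

$$g(\sigma)=\alpha(\sigma)+\alpha'(\sigma)-\sigma=\beta+\beta'+W(\sigma),\qquad W=\arcsin\frac{\sin\sigma}{b}+\arcsin\frac{\sin\sigma}{b'}-\sigma .$$

The function $W$ is odd, with $W''<0$ on $(0,\pi)$. Let $W^*=\max_{[0,\pi]}W$, attained at $\sigma^*$. If $W^*>0$, then $g$ falls to a nondegenerate minimum $-M_-$ at $-\sigma^*$, rises to a nondegenerate maximum $M_+$ at $\sigma^*$, and falls again. Here

$$M_\mp=W^*\mp(\beta+\beta').$$

We call a zero on the first falling piece *down* and a zero on the second *up*. They exist when $M_->0$ and $M_+>0$, respectively. By Eq. (7), $\alpha_{\rm up}>\beta>\alpha_{\rm down}$. Reflection in the $x$ axis gives $M_+(\phi)=M_-(-\phi)$.

**Lemma 2.** *For $0<H\le1/4$ and every small $c_0>0$, there are $a,d$ such that $W^*>0$ for all $\phi$, and $M_-\ge0$ with equality only at $\phi_A=\arccos c_0$. At this angle $\partial_\phi^2M_->0$ and $\partial_aM_-<0$. Replacing $d$ by $-d$ gives the same conclusions at $\phi_B=\pi-\phi_A$.*

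*Proof.* For $0\le\phi\le\pi$, write $M_-=M(c,a,d)$ with $c=\cos\phi$. Exchanging the two spins gives $M(c,a,d)=M(-c,a,-d)$.

*Convexity.* Both $b^2$ and $b'^2$ are affine in $c$, and $\arcsin(\sin\sigma/\sqrt z)$ is convex in $z$ for $0\le\sigma\le\pi$. Hence $W^*$, a maximum of convex functions, is convex in $c$. With $r=H/(a+d)\le1/4$,

$$-\partial_c^2\beta=\frac{r\,[(1-r^2)(1-c^2)+c(r+c)(1+r^2+2rc)]}{(1+r^2+2rc)^2(1-c^2)^{3/2}}>0.$$

Indeed, the second term in brackets is negative only for $-r<c<0$. There its size is at most $r^2(1+r^2)/4$, while the first term is at least $(1-r^2)^2$. The same argument applies to $\beta'$. So $M$ is strictly convex in $c$, with $M_{cc}>0$ wherever it is smooth.

*A symmetric solution.* Set $c=d=0$. At $a=2$ we have $W^*=0$, so $M<0$. At $a=5/4$, the choice $\sigma=\pi/3$ gives

$$M\ge2\arcsin\sqrt{6/13}-\pi/3-2\arctan(1/5)>1.48-1.05-0.40>0.$$

Thus $M=0$ at some $a_0\in(5/4,2)$, and $a_0>1+H$. By evenness and strict convexity, $M>0$ for all $c\ne0$, including $c=\pm1$. It follows that $W^*>0$ at every angle, so $M_-$ is smooth.

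*Moving the zero.* At $c=0$,

$$M=\max_\sigma[\psi(a+d)+\psi(a-d)-\sigma],$$

where $\psi(z)$ solves $z\sin\psi+H\cos\psi=\sin\sigma$ on the branch selected by Eq. (7). At $(a,d)=(a_0,0)$, the condition $M=0$ gives $\psi=\sigma^*/2\in(0,\pi/2)$. Put $\Gamma=z\cos\psi-H\sin\psi>0$. Differentiating at fixed $\sigma=\sigma^*$ gives

$$\Gamma\psi_z=-\sin\psi<0,\qquad\Gamma\psi_{zz}=\sin\sigma^*\,\psi_z^2-2\cos\psi\,\psi_z>0.$$

Hence $M_a=2\psi_z<0$ and $M_{dd}\ge2\psi_{zz}>0$.

Now $M$ depends on $c$ and $d$ only through $d+Hc$ and $\sqrt{1-c^2}$, so $M_{cd}=HM_{dd}$ at $c=0$. Also $M_{ca}=0$ at $c=d=0$, by evenness. The implicit function theorem therefore solves $M=M_c=0$ for $a(d)$ and $c(d)$, with

$$c'(0)=-HM_{dd}/M_{cc}\ne0.$$

Every small $c_0$ is attained, and convexity makes this zero unique. For $\pi<\phi<2\pi$ we have $M_->W^*>0$. ∎

We call the degenerate equilibrium at $M_-=0$ the *fold*.

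### B. Relay

A relay is a pair of coupled spins $\vec u,\vec u'$ in the fields $\chi\hat x+H\vec e$ and $\chi'\hat x+H\vec e$. Its *box* is the set in which both angles lie within one radian of $\phi$. For small enough $\chi,\chi'$ and small additional fields, it has two properties.

**(R1)** Aligning a spin while its partner is in the box puts it in a strictly smaller box. The box contains a unique equilibrium, which depends smoothly on the fields and has a positive definite Hessian.

**(R2)** At $\phi=\pi/2$, this is the only local minimum, and the only equilibrium with $u^y,u'^y\ge0$.

By continuity and compactness it suffices to check these at zero static field. There, a partner at angle $\vartheta$ from the drive gives the new angle $G(\vartheta)=\arg(H+e^{i\vartheta})$. We have $G(0)=0$ and $0<G'<1$ on $[-\pi/2,\pi/2]$. This proves (R1) and the second part of (R2).

For the first part of (R2), write the energy as $-\cos2\omega-2H\cos\omega\cos\bar\vartheta$. Here $\bar\vartheta$ is the mean angle from the drive and $\omega$ is half the difference of the angles, with $\cos\omega\ge0$. If $\cos\omega=0$, the second derivative in $\omega$ is negative. Otherwise, stationarity and a nonnegative Hessian force $\bar\vartheta=0$ and then $\omega=0$.

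The response of the $y$ component of either spin to a $y$ field on the other is

$$\tau(\phi)=\frac{u^xu'^x\,(\vec u\cdot\vec u')}{\det(\text{Hessian})}. \tag{8}$$

At $\chi=\chi'=0$ the determinant is $H(2+H)$. Put $\tau_0=4c_0^2/[H(2+H)]$.

**Lemma 3.** *For small $c_0$, each $\phi_S\in\{\phi_A,\phi_B\}$ and each sign $\varsigma$, there are $\chi,\chi'=O(c_0)$ such that*

$$\tau(\phi_S)=0,\qquad|\tau(\pi-\phi_S)-\varsigma\tau_0|\le\tau_0/10.$$

*Proof.* The torque equations are linear in $\chi$ and $\chi'$, with coefficients $u^y,u'^y\approx1$. We may therefore prescribe $u^x=0$ and $u'^x=\xi$ at $\phi_S$. Take $\xi=0$ for $\varsigma=+1$, and $\xi=4\cos\phi_S$ for $\varsigma=-1$. Then $\chi,\chi'=O(c_0)$ and $\tau(\phi_S)=0$.

At zero static field both $x$ components equal $\cos\phi$, so here their derivatives with respect to $\cos\phi$ are $1+O(c_0)$. At $\pi-\phi_S$ this gives

$$u^x=-2\cos\phi_S+O(c_0^2),\qquad u'^x=\xi-2\cos\phi_S+O(c_0^2).$$

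Equation (8) now yields $\tau=\varsigma\tau_0[1+O(c_0)]$. ∎

We fix such a $c_0$.

### C. Clusters and Thresholds

**Layout.** For each vertex $i$, put the spin $\vec s$ of a dimer of the corresponding type at site $5i$, and call it the *port*. Put $\vec s\,'$ next to it, in a direction not used by an edge.

On an edge $j\to i$, fill the four sites from port $j$ to port $i$ with

$$\vec Q,\quad\vec u',\quad\vec u,\quad\vec P.$$

The relay is that of Lemma 3, with the sign of the edge and with $\phi_S$ the angle of the type of $j$. The spins $\vec P$ and $\vec Q$ have nominal fields $1/\kappa$ and $1/\epsilon$.

Every other site of the rectangle is a *wall*, with $h>10/\eta$. The spacing of 5 ensures that there are no further bonds between non-wall sites. At each non-wall site, we set $h$ equal to its nominal value minus the number of neighbors that are walls, $\vec P$'s or $\vec Q$'s. Those neighbors then act only through their deviations from $\hat x$.

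*Cluster $i$* consists of dimer $i$ and the *arm* $(\vec P,\vec u,\vec u')$ of each incoming edge. It is a tree with at most eight sites. Each $\vec Q$ joins two clusters of opposite type, at two spins that we call its *contacts*.

**An isolated cluster.** Freeze the walls and the $\vec Q$'s at $\hat x$, and allow small extra fields $p$ on the cluster's sites. In equilibrium,

$$\vec P=\hat x+\kappa\,(s^y+u^y+H\sin\phi+p_P^y)\,\hat y+O(\kappa^2),$$

which is smooth at $\kappa=0$. By (R1), for each $\vec s$ an arm has a unique equilibrium with its relay in the box. Eliminating the arms adds smooth terms of size $O(\kappa+|p|)$ to Eq. (7).

Cluster equilibria with relays in their boxes are therefore the zeros of a smoothly perturbed $g$. It has the same shape as before, which defines up and down states and margins $M_\pm(\phi,p)$.

Lemma 2 and the implicit function theorem let us retune $a$ by $O(\kappa)$ so that $M_-(\phi,0)\ge0$ has a single zero $\phi_i$. This zero lies within $O(\kappa)$ of $\phi_A$ or $\phi_B$, according to type. We call the up and down states at $p=0$ the *reference branches*.

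**Weights.** For a neighboring cluster $j$, define two numbers at the angle $\phi_i$:

- $\nu_{ij}=-\partial M_-/\partial p^y$, for a field on the contact of $i$ facing $j$;
- $\zeta_{ij}$, half the difference in $y$ component between the up and down reference branches of $j$, at its contact facing $i$.

For bare dimers with both contacts at ports, these are $\nu=\cos\alpha/[b\cos(\alpha-\beta)]>0$, evaluated at the fold, and some $\zeta>0$. A signal passing through an arm acquires a factor $\kappa\tau(\phi_i)+O(\kappa^2)$.

On an incoming edge this factor enters $\nu_{ij}$, and $\tau$ is close to $\varsigma_{ji}\tau_0$. On an outgoing edge it enters $\zeta_{ij}$, and $\tau(\phi_i)=O(\kappa)$. With $w=\kappa\tau_0\nu\zeta$, Lemma 3 gives

$$|\nu_{ij}\zeta_{ij}-\varsigma_{ji}w|\le w/10+O(\kappa^2)\ \ (j\to i),\qquad\nu_{ij}\zeta_{ij}=O(\kappa^2)\ \ (i\to j).$$

We fix $\kappa$ so small that, for all labels,

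$$\Big|\sum_j\nu_{ij}\zeta_{ij}\ell_j-wX_i\Big|\le w/4. \tag{9}$$

**Thresholds.** A direction $\eta$-aligned with the field on $\vec Q$ has the form

$$\hat x+\epsilon Y\hat y+O(\epsilon^2), \tag{10}$$

where $Y$ is $H\sin\phi$ plus the $y$ components of the two contacts.

Evaluate $Y$ with cluster $i$ at its fold and cluster $j$ on reference branch $\ell_j$, with up meaning $+1$. Then $Y=\bar Y_{ij}+\zeta_{ij}\ell_j$, where $\bar Y_{ij}$ is independent of the labels. We now shift $a$ by $\epsilon a_i$, counting this shift as part of $p$. To first order, $M_-$ changes by $\epsilon\mu_i$, with

$$\mu_i=a_i\,\partial_aM_--\sum_j\nu_{ij}(\bar Y_{ij}+\zeta_{ij}\ell_j).$$

Since $\partial_aM_-\ne0$, we can choose $a_i$ to make the label-independent part equal to $-w/2$. Equation (9) then gives

$$\mu_i\ge w/4\ \text{ if }X_i\le-1,\qquad\mu_i\le-w/4\ \text{ if }X_i\ge0. \tag{11}$$

Finally, we allow each non-wall field to deviate by less than $\eta$. Only finitely many local arrangements occur, so the list of intervals is finite.

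### D. Spin Relaxation

Let $\lambda$ be the lowest Hessian eigenvalue at a cluster equilibrium. Below, $k_0,K_0,k_1,K_1$ are positive constants.

The Hessian block of the arms is positive definite. Eliminating it leaves

$$\begin{pmatrix}\Lambda-\cos\sigma&-\cos\sigma\\-\cos\sigma&\Lambda'-\cos\sigma\end{pmatrix},$$

where $\partial_\sigma\alpha=\cos\sigma/\Lambda$ and $\partial_\sigma\alpha'=\cos\sigma/\Lambda'$. The quantities $\Lambda$ and $\Lambda'$ are close to $\sqrt{b^2-\sin^2\sigma}$ and $\sqrt{b'^2-\sin^2\sigma}$, so the diagonal entries are bounded below by a positive constant. The determinant is $-\Lambda\Lambda'g'$.

Thus $\lambda<0$ if $g'>0$, and $\lambda$ is comparable to $|g'|$ if $g'<0$. Since the extrema of $g$ are nondegenerate,

$$\lambda\ge k_0\sqrt{M_-}\ \text{ in a down state},\qquad\lambda\ge k_0\sqrt{M_+}\ \text{ in an up state}. \tag{12}$$

The next lemma uses a weighted maximum norm, as is standard for asynchronous iterations [18].

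**Lemma 4.** *Let a cluster start at an equilibrium $\theta^*$ with $\lambda>0$, and let $\Delta\le k_1\lambda^2$. Suppose that, as long as the cluster has stayed within $K_1\Delta/\lambda$ of $\theta^*$, each update uses a drive angle and extra fields within $\Delta$ of the initial ones. Then the cluster stays within that distance.*

*Proof.* Let $f$ be the map that aligns each spin with its field at the initial parameters. The local fields are bounded away from zero, so $f$ is smooth near $\theta^*$. Its Jacobian is $D^{-1}C$, where $D$ is the diagonal matrix of field strengths and $C_{ij}=\cos(\theta_i^*-\theta_j^*)$ on bonds. The Hessian is $D-C$.

On a tree, sign changes of the coordinates turn $C$ into its entrywise absolute value $|C|$. So $D-|C|$ also has lowest eigenvalue $\lambda$, and $D^{-1}|C|$ has spectral radius below one. The vector

$$v=\sum_{m\ge0}(D^{-1}|C|)^m\mathbf 1=(D-|C|)^{-1}D\mathbf 1$$

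satisfies $1\le v_i\le K_0/\lambda$ and $D^{-1}|C|v=v-\mathbf 1$.

If $|\theta_i-\theta_i^*|\le\rho v_i$ for all $i$, the target angle of spin $i$ differs from $\theta_i^*$ by at most

$$\rho(v_i-1)+K_0(\rho/\lambda)^2+K_0\Delta,$$

after enlarging $K_0$. For $\rho=2K_0\Delta$ and small $k_1$, this is at most $\rho v_i$. This product of intervals is therefore preserved by full or partial updates of any set of spins. ∎

### E. Proof of the Proposition

**Confinement.** Whatever their neighbors do, the walls stay within $\eta$ of $\hat x$, the $\vec Q$'s within $O(\epsilon)$, and the $\vec P$'s within $O(\kappa)$. The relays start in their boxes by (R2) and compactness. They remain there by (R1), since the drive step is small.

Alignment errors, wall deviations and field tolerances all act as extra fields of size $O(\eta)$. Each cluster therefore always feels $p=O(\epsilon)$, and in a relaxed state it is in equilibrium for such a $p$.

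**Initial labels.** At $\phi=\pi/2$ both margins are bounded below by a positive constant. A local minimum has $g'\le0$, so each cluster is up or down. If instead all $S_i^y\ge0$, then $\sigma\ge0$. Since $g(0)>0$, every cluster is then up.

**Safe clusters.** Fix four disjoint closed arcs around $\pm\phi_A$ and $\pm\phi_B$, avoiding $\pm\pi/2$. We may assume $\kappa$ was chosen small enough that each $\pm\phi_i$ is interior to its arc. The arc around $\phi_A$ is the *set window* of type A, and that around $-\phi_A$ is its *reset window*. Type B is treated likewise.

Call a cluster *safe* if it is down and outside its set window, or up and outside its reset window. By Eq. (12), a safe cluster has $\lambda$ bounded below. Lemma 4 with $\Delta=O(\epsilon)$ shows that it keeps its label through the next relaxation. It also stays within $O(\epsilon)$ of its reference branch, even while its neighbors undergo avalanches.

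**The set window.** Suppose cluster $i$ enters its set window in the down state. Its neighbors have the other type and are safe throughout the window, so $X_i$ is constant.

Consider a relaxed state with $(\sigma,\phi)$ within a small fixed distance $r_0$ of the fold. The values of $Y$ in Eq. (10) differ by $O(r_0+\epsilon)$ from those used to define $\mu_i$. Choosing $r_0$ and then $\epsilon$ small gives

$$|M_-(\phi,p)-M_-(\phi,0)-\epsilon\mu_i|\le\epsilon w/8. \tag{13}$$

*Case $X_i\le-1$.* Near the fold, Eqs. (11) and (13) give $M_-\ge\epsilon w/8$. Away from it, a down state has $\lambda$ bounded below by compactness. In both situations $\lambda$ is at least a constant times $\sqrt\epsilon$.

Apply Lemma 4 with $\Delta=\epsilon^{5/4}$, which is below $k_1\lambda^2$ for small $\epsilon$. The allowed displacement is $O(\epsilon^{3/4})$. While the cluster remains this close, its neighbors move by only $O(\epsilon)$. By Eq. (10), its extra fields then change by $O(\epsilon^{7/4})$, which is less than $\Delta$. The hypothesis of the lemma is satisfied.

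The relaxation thus changes $\sigma$ and $g'$ by $O(\epsilon^{3/4})$, which is much smaller than $|g'|$. The cluster is still down. By induction it is down throughout the window.

*Case $X_i\ge0$.* Consider the first relaxed state at or beyond $\phi_i$, where $M_-(\phi,0)=O(\eta)$. At $\phi_i$, the function $g$ with $p=0$ has only two zeros: the fold and the up state. For small $\epsilon$ the relaxed state must be close to one of them.

If it were close to the fold, Eqs. (11) and (13) would give $M_-<0$, so $g$ would have no zero there. The cluster is therefore up, and it is safe for the rest of the window. This argument uses no information about the path of the avalanche.

**One cycle.** We have shown that a down cluster switches in its set window exactly when $X_i\ge0$. The reflection $(S^y,\phi)\to(-S^y,-\phi)$ reverses all labels, and the argument did not depend on the sense of rotation. So an up cluster switches in its reset window exactly when $X_i\le0$.

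Starting from $\phi=\pi/2$, the windows occur in the order

$$\text{set B},\quad\text{reset B},\quad\text{reset A},\quad\text{set A}.$$

A tie $X_i=0$ therefore leaves a B cluster down and an A cluster up. This is Eq. (5).

At the sampling times all clusters are safe. Their ports lie within $O(\epsilon)$ of two reference values separated by a positive constant, which supplies $\delta$. ∎

**Uniqueness for Theorem 2.** Suppose all sites outside the rectangle are walls. Take two equilibria at $\phi=\pi/2$ with the same labels and with relays in their boxes, and let $\varrho$ be their largest angular difference. The walls and the $\vec Q$'s have fields of order at least $1/\epsilon$, so they differ by $O(\epsilon\varrho)$. A safe cluster with a given label is a Lipschitz function of $p$, so the clusters also differ by $O(\epsilon\varrho)$. Hence $\varrho=0$ for small $\epsilon$.
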